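\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}
\newtcolorbox{graybox}{colback=black!10,colframe=black!10,boxrule=0pt,arc=0pt}
\newtcolorbox{algbox}{colback=white,colframe=black,boxrule=1pt,arc=0pt}

\title{Streaming Edge Coloring with a Forgetful Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In streaming edge coloring, an algorithm reads the edges of an $n$-vertex graph of maximum degree $\Delta$ once, in an arbitrary order, and writes a color for each edge to an output stream. Adjacent edges must get different colors, even though most past colors do not fit in memory.

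\smallskip
Behnezhad and Saneian proved that, for every $s\ge 1$, a randomized algorithm with $\tO(ns)$ space can do this with $O(\Delta^{1.5}/s+\Delta)$ colors. Their proof passes through bipartite graphs, two intermediate arrival models, and a theorem on perfect matchings in random graphs.

\smallskip
We give a short, direct proof of the full trade-off. The algorithm computes a small palette for each edge and takes the first color in it that neither endpoint remembers using. The analysis needs one probabilistic estimate, an application of Markov's inequality. In addition, the algorithm is online: it colors each edge before reading the next.
\end{abstract}

\section{Introduction}

A proper \emph{edge coloring} gives different colors to any two edges with a common endpoint. A graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and the greedy algorithm, which gives each edge the first color missing at both endpoints, uses at most $2\Delta-1$. However, greedy remembers every color it has assigned, which takes up to $\Theta(n\Delta)$ space on $n$ vertices. The streaming edge coloring problem asks how many colors are needed with much less memory.

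\paragraph{Prior works:}
Behnezhad, Derakhshan, Hajiaghayi, Knittel, and Saleh~\cite{BDHKS} introduced the problem and obtained $O(\Delta^2)$ colors in $\tO(n)$ space.\footnote{The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$.} Charikar and Liu~\cite{CL} extended this to $O(\Delta^2/s+\Delta)$ colors in $\tO(ns)$ space, and Ansari, Saneian, and Zarrabi-Zadeh~\cite{ASZ} matched that bound deterministically.

Behnezhad and Saneian~\cite{BS} improved the number of colors to $O(\Delta^{1.5}/s+\Delta)$. They first solve one-sided vertex arrivals in bipartite graphs. This takes a perfect matching lemma for random $3$-out graphs and a concentration bound for dependent failures. They then extend the solution to batches of edges, distribute groups of batches randomly among $s$ parallel instances, and reduce edge arrivals to batch arrivals. Two more reductions remove the assumptions that arrivals are one-sided and that the graph is bipartite.

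Two concurrent works cover the ends of this trade-off. Chechik, Mukhtar, and Zhang~\cite{CMZ} use $\tO(\Delta^{1.5})$ colors in $\tO(n)$ space, and Ghosh and Stoeckl~\cite{GS} use $O(\Delta)$ colors in $\tO(n\sqrt{\Delta})$ space. The shortest account we know of the case $s=1$ is a sketch by Chechik, Chen, and Zhang~\cite{CCZ}. It assumes a reduction to bipartite graphs, treats one degree class at a time, and recurses on the edges left uncolored, which costs logarithmic factors in the number of colors. This suggests the following question:
\begin{quote}
\emph{Does the whole trade-off, with no loss in the number of colors, follow from a single greedy rule applied directly to the input?}
\end{quote}

\paragraph{Our contribution:}
We show that it does, and so obtain a new proof of the main theorem of~\cite{BS}.

\begin{graybox}
\begin{theorem}\label{thm:main}
For every $s\ge 1$, there is a randomized one-pass algorithm for arbitrary edge arrivals that uses $O(ns\log n)$ words of space and outputs a proper edge coloring which, with high probability, has $O(\Delta^{1.5}/s+\Delta)$ colors. Each edge is colored as soon as it arrives.
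\end{theorem}
\end{graybox}

The last sentence of the theorem goes beyond~\cite{BS}. The choice $s=\sqrt{\Delta}$ brings the number of colors within a constant factor of optimal.

\begin{graybox}
\begin{corollary}\label{cor:optimal}
Under arbitrary edge arrivals, $\tO(n\sqrt{\Delta})$ space suffices to output an $O(\Delta)$ edge coloring with high probability.
\end{corollary}
\end{graybox}

The same analysis also recovers the result of~\cite{BS,GS} for vertex arrivals. It is a by-product here, and the proof of Theorem~\ref{thm:main} does not use it.

\begin{graybox}
\begin{theorem}\label{thm:vertex}
Under arbitrary vertex arrivals, $O(n\log n)$ words of space suffice to output an $O(\Delta)$ edge coloring with high probability.
\end{theorem}
\end{graybox}

\subsection{Further Related Work}

For small $s$, the bound of Theorem~\ref{thm:main} is no longer the best known. A considerably more involved algorithm of Chechik, Chen, and Zhang~\cite{CCZ} uses $\tO(\Delta^{4/3+\varepsilon})$ colors in $\tO(n)$ space, for any fixed $\varepsilon>0$. We do not reprove that result, and it does not imply Corollary~\ref{cor:optimal}.

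Online algorithms with unrestricted memory can use $(1+o(1))\Delta$ colors when $\Delta=\omega(\log n)$~\cite{BSVW}. With $\tO(ns)$ space and $s\le\sqrt{\Delta}$, Ghosh and Stoeckl~\cite{GS} achieve $\tO(\Delta^2/s^2)$ colors online, and $O(\Delta)$ colors at $s=\sqrt{\Delta}$. They note that it is unclear whether the algorithm of~\cite{BS} can be made online. To our knowledge, Theorem~\ref{thm:main} is the first online version of its trade-off.

\paragraph{Origin of the ideas:}
Several of our ingredients come from earlier work.
\begin{itemize}
\item Coloring an edge by a pair of counters, one from each endpoint, is from~\cite{BDHKS}. Shifting counters by random offsets is from~\cite{BS,CMZ}.
\item Spending fresh colors on each segment of the stream appears in~\cite{CL,ASZ}. Doing so only below a degree threshold of $\sqrt{\Delta}$ is from~\cite{BS,CMZ}.
\item Our sets $S_v$ are the random bit strings with which Charikar and Liu~\cite{CL} split a graph into bipartite pieces.
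\item In the randomized online algorithm of~\cite{GS}, each vertex tracks only a current block of colors, and an edge takes a free color common to the blocks of its endpoints.
\item A color table that is coarsened in both dimensions is used in~\cite{CCZ} to color, in expectation, half the edges between two degree classes of a bipartite graph.
\end{itemize}
The last two are the closest to our algorithm. What we add is to place several colors in each cell of the table and to choose among them greedily, using short lists of recent colors. No edge is then postponed, so all counters are determined by the input alone. This is what makes the analysis short.

\subsection{Preliminaries}

The input is a simple graph with $n\ge 2$ vertices, $m$ edges, and maximum degree at most $\Delta$. We write $[k]=\{1,\dots,k\}$ and $\Z_k$ for the integers modulo $k$. ``With high probability'' means with probability $1-1/\mathrm{poly}(n)$.

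\paragraph{The graph streaming model:}
Our model is that of~\cite{BS}. The graph and the order of its edges are arbitrary, but are fixed before the algorithm draws its random bits. The algorithm makes one pass and writes colors to a write-only stream. Space, including stored random bits, is counted in words of $\Theta(\log n)$ bits. The vertex set and $\Delta$ are known in advance.\footnote{Knowledge of $\Delta$ can be removed by the usual doubling, as in~\cite{CMZ,GS}. Whenever an edge would push a degree above the current guess, double the guess and continue with a new instance and new colors. The color bounds form a geometric sum.} The following variant is needed only in Section~\ref{sec:vertex}.

\begin{definition}[vertex arrival model]
The stream reveals one vertex at a time, in an arbitrary order, together with the edges that join it to the vertices already revealed.
\end{definition}

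\section{Overview of Techniques}

We want to run greedy while forgetting old colors. This is safe if each edge is restricted to a palette that contains none of the colors its endpoints have forgotten. This section describes such palettes informally.

\paragraph{Palettes that expire:}
Arrange the colors in a table with $\Delta/k$ rows and $\Delta/b$ columns, with $D$ colors in each cell. Every vertex starts at a random row and a random column. It moves cyclically to the next row after every $k$ of its edges, and to the next column after every $b$ of its edges, so it never returns to either. An edge oriented from $u$ to $v$ uses the cell in the current row of $u$ and the current column of $v$. Of the edges leaving $u$, only the last $k$ can have used this cell. Of those entering $v$, only the last $b$ can.

\paragraph{General graphs:}
An edge leaving a vertex could still conflict with an old edge entering it. To prevent this, each vertex $v$ reserves a random set $S_v\subseteq[D]$ of positions in every cell for its outgoing edges, and the other positions for its incoming edges. The edge from $u$ to $v$ is left with $S_u\setminus S_v$, about a quarter of its cell.

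\paragraph{The size of a cell:}
Each of the last $k$ edges leaving $u$ falls in the column of $v$ with probability $b/\Delta$, and the situation at $v$ is symmetric. So an edge competes with about $2kb/\Delta$ others, and $D=O(kb/\Delta+\log n)$ suffices. The table then has $O(\Delta+\Delta^2\log n/(kb))$ colors. This is the desired bound when $k\approx\sqrt{\Delta}$ and $b\approx s\log n$.

\paragraph{Reducing space:}
Every vertex can afford to remember $b$ colors, but possibly not $k$. We therefore let the lists of remembered colors grow for $nb$ arrivals, and then cut each back to length $b$. If an endpoint of the arriving edge happens to remember $k$ colors, it plays the role of $u$ above. Otherwise both lists are shorter than $k$, and $2k$ fresh colors per period suffice for all such edges. There are at most about $\Delta/b$ periods, so this adds $O(k\Delta/b)$ colors.

\section{Streaming Edge Coloring Under Edge Arrivals}\label{sec:edge}

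In this section we prove Theorem~\ref{thm:main}. We keep the two parameters free.

\begin{lemma}\label{lem:main}
For any integers $k,b\in[\Delta]$, Algorithm~1 below always uses $O(nb)$ words and always outputs a proper coloring. With probability at least $1-n^{-10}$, the number of colors is
\[
O\Big(\frac{k\Delta}{b}+\Delta+\frac{\Delta^2\log n}{kb}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil\sqrt{\Delta}\,\rceil$ and $b=\lceil s\ln n\rceil$. If $b>\Delta$, the ordinary greedy algorithm fits in $O(nb)$ words. Otherwise apply Lemma~\ref{lem:main}, whose first and third terms are $O(\Delta^{1.5}/s)$. Both algorithms color each edge on arrival.
\end{proof}

\subsection{The Algorithm}

\begin{algbox}
\textbf{Algorithm 1:} Forgetful greedy edge coloring.

\smallskip
\textbf{Parameters:} $R:=\lceil\Delta/k\rceil$, \ $C:=\lceil\Delta/b\rceil$, \ $D:=\lceil 16kb/\Delta+96\ln n\rceil$.
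\begin{enumerate}
\item For each vertex $v$, draw $r_v\in\Z_R$, $c_v\in\Z_C$, and a subset $S_v\subseteq[D]$, all uniformly and independently. Start a degree counter $d_v:=0$ and an empty list $M_v$.
\item Split the stream into \emph{epochs} of $nb$ consecutive edges (the last may be shorter). When an edge $e$ arrives in epoch $t$:
\begin{enumerate}
\item Orient it as $e=u\to v$ so that $|M_u|\ge|M_v|$, breaking ties by vertex name. Call $e$ \emph{light} if $|M_u|<k$, and \emph{heavy} otherwise.
\item If $e$ is light, its palette is $P(e):=\{t\}\times[2k]$. If $e$ is heavy, its palette is
\[
P(e):=\{x(e)\}\times\{y(e)\}\times(S_u\setminus S_v),
\]
where $x(e):=(r_u+\lfloor d_u/k\rfloor)\bmod R$ and $y(e):=(c_v+\lfloor d_v/b\rfloor)\bmod C$.
\item Give $e$ the first color of $P(e)$ that is in neither $M_u$ nor $M_v$. If there is none, call $e$ \emph{stuck} and give it a color of its own, outside all palettes (say, its position in the stream).
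\item Output the color, append it to $M_u$ and $M_v$, and increment $d_u$ and $d_v$.
\end{enumerate}
\item At the end of each epoch, delete all but the last $b$ entries of every list.
\end{enumerate}
\end{algbox}

By the \emph{last $j$ edges} of a vertex we mean its $j$ most recent edges before the current one, or all of its earlier edges if there are fewer than $j$. Two facts are immediate from the algorithm.
\begin{itemize}
\item[(F1)] The list $M_v$ consists of the colors of the last $|M_v|$ edges of $v$. These include the last $b$ edges of $v$ and all earlier edges of $v$ in the current epoch.
\item[(F2)] The counters and the lengths of the lists depend only on the input stream. Hence so do the orientation of each edge and whether it is heavy.
\end{itemize}

\subsection{Space Complexity}\label{sec:space}

The lists hold at most $nb$ colors in total when an epoch starts, and they gain at most $2nb$ during it. Each color, shift, and counter takes $O(1)$ words. Each set $S_v$ takes $D=O(b+\log n)$ bits, since $k\le\Delta$. The total is $O(nb)$ words.

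\subsection{Correctness and the Number of Colors}

A \emph{rival} of an edge $e$ is an earlier edge $f$ that shares an endpoint with $e$ and has $P(f)\cap P(e)\neq\emptyset$. Any earlier adjacent edge whose color lies in $P(e)$ is a rival. We first show that rivals are recent.

\begin{claim}\label{cl:rivals}
Let $e=u\to v$ be heavy. Every rival $f$ of $e$ is heavy and satisfies one of the following:
\begin{itemize}
\item[(i)] $f=u\to w$ for some $w$, it is among the last $k$ edges of $u$, and $y(f)=y(e)$;
\item[(ii)] $f=w\to v$ for some $w$, it is among the last $b$ edges of $v$, and $x(f)=x(e)$.
\end{itemize}
\end{claim}

\begin{proof}
Let $(x,y,z)\in P(f)\cap P(e)$. Light palettes contain only pairs, so $f$ is heavy, with $x(f)=x(e)$ and $y(f)=y(e)$.

Suppose that $f$ contains $u$. Since $z\in S_u$, the edge $f$ cannot enter $u$, so it leaves $u$. Then $x(f)=x(e)$ says that the values of $\lfloor d_u/k\rfloor$ at the arrivals of $f$ and $e$ are congruent modulo $R$. Both lie in $\{0,\dots,R-1\}$, because $d_u<\Delta$ at those times, so they are equal. Thus $d_u$ grew by less than $k$ between the two arrivals, which gives (i).

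Suppose that $f$ contains $v$. Since $z\notin S_v$, the edge $f$ cannot leave $v$, so it enters $v$. The same argument with $y$, $\lfloor d_v/b\rfloor$, and $C$ gives (ii).
\end{proof}

\begin{claim}\label{cl:proper}
The coloring is always proper.
\end{claim}

\begin{proof}
Stuck edges have colors of their own. Any other edge $e=u\to v$ takes a color of $P(e)$ outside $M_u$ and $M_v$, so it suffices to show that these lists contain the colors of all its rivals. If $e$ is light, its rivals belong to the current epoch, and (F1) applies. If $e$ is heavy, then $|M_u|\ge k$. By (F1), the two lists then cover the last $k$ edges of $u$ and the last $b$ edges of $v$, which include all rivals by Claim~\ref{cl:rivals}.
\end{proof}

\begin{claim}\label{cl:stuck}
Each edge is stuck with probability at most $n^{-12}$.
\end{claim}

\begin{proof}
A light edge is never stuck, as its two lists hold fewer than $2k$ colors in total. Fix a heavy edge $e=u\to v$. Let $X$ be the number of heavy edges that satisfy (i) or (ii), whether or not they are rivals, and let $Y=|S_u\setminus S_v|=|P(e)|$. If $e$ is stuck, then every color of $P(e)$ is the color of some rival, so $X\ge Y$ by Claim~\ref{cl:rivals}.

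Condition on $r_u$ and $c_v$, which fixes $x(e)$ and $y(e)$. By (F2), the only random conditions in (i) and (ii) are the equalities $y(f)=y(e)$ and $x(f)=x(e)$. There are at most $k$ candidates $f=u\to w$ for (i), and each satisfies its equality for exactly one value of $c_w$. There are at most $b$ candidates $f=w\to v$ for (ii), and each satisfies its equality for exactly one value of $r_w$. Since the graph is simple, these shifts are distinct variables, and none of them is $r_u$ or $c_v$. So $X$ is a sum of independent indicators, and
\[
\E[2^X]\le\Big(1+\frac1C\Big)^{k}\Big(1+\frac1R\Big)^{b}\le\exp\Big(\frac{2kb}{\Delta}\Big).
\]
Each element of $[D]$ lies in $S_u\setminus S_v$ independently with probability $1/4$, so $\E[2^{-Y}]=(7/8)^D\le\exp(-D/8)$. Finally, $X$ depends only on the shifts and $Y$ only on the sets, so they are independent. By Markov's inequality and the choice of $D$,
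\[
\Pr[X\ge Y]\le\E[2^{X-Y}]\le\exp\Big(\frac{2kb}{\Delta}-\frac D8\Big)\le n^{-12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Section~\ref{sec:space} and Claim~\ref{cl:proper}, we only have to count colors. By Claim~\ref{cl:stuck} and a union bound, no edge is stuck with probability at least $1-n^{-10}$, and then every color comes from a palette. Since $k,b\le\Delta$, we have $R\le 2\Delta/k$ and $C\le 2\Delta/b$. There are $\lceil m/(nb)\rceil\le C$ epochs, so the light palettes contain at most $2kC\le 4k\Delta/b$ colors. The heavy palettes contain at most
\begin{equation}\label{eq:heavy}
RCD\le\frac{4\Delta^2}{kb}\Big(\frac{16kb}{\Delta}+96\ln n+1\Big)=O\Big(\Delta+\frac{\Delta^2\log n}{kb}\Big)
\end{equation}
colors. This proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Streaming Edge Coloring Under Vertex Arrivals}\label{sec:vertex}

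A vertex that has just arrived has not forgotten anything yet. We can therefore take $k=\Delta$ and do without light edges.

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $k=\Delta$ and $b=\lceil\ln n\rceil$. If $b>\Delta$, run the ordinary greedy algorithm. Otherwise run Algorithm~1 with two changes. An epoch now consists of the edges revealed with one vertex $u$, and Step~2(a) orients all of them away from $u$ and declares them heavy.

Facts (F1) and (F2) still hold, and the proofs of Claims~\ref{cl:rivals} and~\ref{cl:stuck} are unchanged. Claim~\ref{cl:proper} used $|M_u|\ge k$ only to ensure that $M_u$ covers the last $k$ edges of $u$. This now holds because all earlier edges of $u$ belong to the current epoch. An epoch has fewer than $n$ edges, so the space is still $O(nb)=O(n\log n)$ words. With probability at least $1-n^{-10}$ no edge is stuck, and then \eqref{eq:heavy} bounds the number of colors by $O(\Delta)$.
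\end{proof}

\end{document}
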